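\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{MaxSpec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newcommand{\M}{\mathscr M}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\Id}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fr}{\mathfrak}

\title[Intrinsic criteria for finite presentability]{Intrinsic criteria for the finite presentability of lattice-ordered abelian groups with order-unit}
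\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice-ordered abelian group, order-unit, finite presentation, basis, free product, archimedean, prime spectrum, rational polyhedron}
\subjclass[2020]{Primary: 06F20. Secondary: 06D35, 08B25, 52B20}

\begin{document}

\begin{abstract}
Cabrer and Mundici proved that a unital $\ell$-group $G$ is finitely presented iff it has a basis, a generating set subject to topological conditions. We give two criteria that involve no choice of generators. Call $G$ \emph{universally archimedean} if its free product with every archimedean unital $\ell$-group is archimedean. Then $G$ is finitely presented iff it is finitely generated and universally archimedean. More generally, an arbitrary $G$ is universally archimedean iff it is a directed union of subgroups with bases. A single factor $C(K)$ suffices for the test iff $K$ is infinite, and no factor of cardinality less than the continuum suffices. We also prove a relative version over an arbitrary base. The second criterion recognizes finite presentability, among finitely generated groups, from the prime spectrum and the ranks of the totally ordered quotients. It yields the basis criterion under weaker hypotheses.
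\end{abstract}

\maketitle

\section{Introduction}

Background on $\ell$-groups (lattice-ordered abelian groups) can be found in \cite{BKW}, and on their relation to rational polyhedra in \cite{CDM, Mun11}. A \emph{unital $\ell$-group} $(G,u)$ is an $\ell$-group with a distinguished element $u\ge0$ such that each element of $G$ lies below a multiple of $u$. These structures form a category equivalent to the variety of MV-algebras \cite{Mun86}. In particular one can speak of finite presentations and of free products $G\amalg H$.

By the theorem of Baker and Beynon \cite{Bak, Bey}, an $\ell$-group is finitely presented iff it is finitely generated and projective. In the presence of a unit, projectivity is too strong a condition. Cabrer's description of the finitely generated projectives \cite{Cab} shows, for instance, that their maximal spectra are contractible. Finite presentability has instead been characterized by means of bases (Definition \ref{def:basis}). Marra and Mundici \cite{MM} proved that an archimedean unital $\ell$-group is finitely presented iff it has a basis, and Cabrer and Mundici \cite[Theorem 3.1]{CM} removed the archimedean hypothesis. For $\ell$-groups without unit, Marra \cite{Mar} later replaced the topological condition on a basis by a strong form of linear independence. Each of these criteria asks for a special finite generating set.

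It is well known that free products do not preserve the archimedean property: in $\R\amalg\R$ the two copies of an irrational number differ by a nonzero infinitesimal. (See \cite{Mun88}, \cite[Chapter 7]{Mun11} and \cite{CS} for free products and their semisimple variants.) Let us call $G$ \emph{universally archimedean} if $G\amalg H$ is archimedean for every archimedean unital $\ell$-group $H$. We will prove that this property restores the Baker--Beynon equivalence:
\begin{quote}
\emph{A unital $\ell$-group is finitely presented iff it is finitely generated and universally archimedean.}
\end{quote}
This is the finitely generated case of Theorem \ref{thm:main}, which applies to all unital $\ell$-groups: $G$ is universally archimedean iff each of its finite subsets lies in a subgroup with a basis. In Theorem \ref{thm:relative} we pass to algebras over an arbitrary unital $\ell$-group. No finiteness or archimedean assumption is made on the base.

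In Theorem \ref{thm:rank} we give a second criterion, which refers only to the topology of the prime spectrum and to the ranks of the totally ordered quotients. As a consequence, in the Cabrer--Mundici criterion the condition on the unit can be deleted, and the topological condition is needed only for maximal clusters. For finitely generated archimedean groups the basis need not even generate.

Section \ref{sec:sharp} shows that the hypotheses of both criteria are sharp. In the final section we show that, for finitely generated $\ell$-groups without unit, being universally archimedean is the same as being projective.

Our use of free products is modelled on the tests by direct products for finitely presented and Mittag-Leffler modules, due to Lenzing \cite{Len} and to Raynaud and Gruson \cite{RG}. The step particular to $\ell$-groups is to encode all the relations of $G$ in one element of a free product, by means of a distance function. The use of invariance of domain in Section \ref{sec:rank} develops the topological step of \cite[Section 3, Claim 2]{CM}.

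\section{Preliminaries}

\subsection{Unital $\ell$-groups and their spectra}
\emph{Morphisms} preserve the group operations, the lattice operations and the unit. \emph{Subgroups} are unital $\ell$-subgroups, and \emph{ideals} are kernels of morphisms. The trivial group is allowed. The ideal generated by $S$ is written $\langle S\rangle$. An ideal $\fr p$ is \emph{prime} if $G/\fr p$ is nontrivial and totally ordered. The set $\Spec G$ of primes is topologized by the basic open sets $D(g)=\{\fr p\mid g\notin\fr p\}$. Its closed points form the subspace $\Max G$ of maximal ideals. The inverse image of a prime under a morphism is its \emph{contraction}. We use the following standard facts \cite{BKW, CDM, Hoc}.

\begin{itemize}
\item[(S1)] Every ideal is an intersection of primes. The proper ideals containing a prime are prime and form a chain. Every prime of a subgroup of $G$ is the contraction of a prime of $G$.
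\item[(S2)] $\Spec G$ is a spectral space. The Boolean combinations of the sets $D(g)$, called \emph{constructible}, are a base for a compact Hausdorff topology, the \emph{patch topology}. Contraction is continuous for both topologies. A constructible set is open iff it contains, with each prime, all smaller primes.
\item[(S3)] Maximal ideals correspond to \emph{points}, that is, morphisms $G\to(\R,1)$. An element $w$ is \emph{infinitesimal} ($k|w|\le u$ for all $k$) iff every point kills it. The group $G$ is archimedean iff $0$ is its only infinitesimal, iff $\Max G$ is dense in $\Spec G$.
\end{itemize}

We also use that the theory of nontrivial divisible totally ordered abelian groups eliminates quantifiers, and the consequence that totally ordered abelian groups have the amalgamation property.

\subsection{Rational polyhedra and bases}
Let $\M_n$ be the unital $\ell$-group of functions on $[0,1]^n$ generated by the coordinates $x_1,\dots,x_n$ and the unit $1$. Morphisms $\M_n\to G$ correspond to $n$-tuples in $[0,u]$. Every finitely generated $G$ has the form $\M_n/\fr i$, and $G$ is \emph{finitely presented} if $\fr i$ can be taken principal. We write $\Zs f$ and $\Zs\fr i$ for zerosets, and $\Id(Y)$ for the ideal of functions vanishing on $Y$. A \emph{rational polyhedron} is a finite, possibly empty, union of simplexes with rational vertices.

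\begin{lemma}[{\cite[Section 2]{CM}, \cite[Chapter 3]{CDM}}]\label{lem:zero}
\begin{itemize}
\item[(a)] The zerosets of elements of $\M_n$ are the rational polyhedra in $[0,1]^n$.
\item[(b)] $\langle f\rangle=\Id(\Zs f)$. Hence if $f\in\fr i$ and $\Zs f=\Zs\fr i$, then $\fr i=\langle f\rangle$.
\item[(c)] Evaluation identifies $\Zs\fr i$ homeomorphically with $\Max(\M_n/\fr i)$. The group $\M_n/\fr i$ is archimedean iff $\fr i=\Id(\Zs\fr i)$. For closed $Y$ one has $\Zs\Id(Y)=Y$.
\end{itemize}
\end{lemma}

\begin{definition}\label{def:basis}
Let $\B$ be a finite subset of $G^+\setminus\{0\}$. A \emph{cluster} is a nonempty $C\subseteq\B$ with $\bigwedge C\ne0$. The set $\B$ is a \emph{basis} of $(G,u)$ if
\begin{itemize}
\item[(B1)] $\B$ generates $G$ as an $\ell$-group;
\item[(B2)] for each cluster $C$, the maximal ideals containing $\B\setminus C$ form a space homeomorphic to a simplex of dimension $|C|-1$;
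\item[(B3)] $u=\sum_{b\in\B}m_bb$ for some integers $m_b\ge1$.
\end{itemize}
For each cluster $C$ we put $O_C=\{\fr m\in\Max G\mid \B\setminus\fr m=C\}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.1]{CM}}]\label{thm:CM}
A nontrivial unital $\ell$-group is finitely presented iff it has a basis.
\end{theorem}

The proof in \cite{CM} also identifies $\Max G$ with the simplicial complex of clusters, so that $O_C$ becomes the open simplex of $C$.

\subsection{Free products}
An \emph{$A$-algebra} is a unital $\ell$-group $B$ with a morphism $A\to B$. Its \emph{subalgebras} are the subgroups containing the image of $A$. The pushout of two $A$-algebras is written $B\amalg_AH$. It is generated by the images of $B$ and $H$, and for $A=(\Z,1)$ it is the free product $B\amalg H$. The product $\prod H_i$ consists of those elements of the cartesian product that are bounded by a multiple of the unit.

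For $x=(x_1,\dots,x_n)$ put $A[x]=A\amalg\M_n$. An $A$-algebra is \emph{finitely generated} if it has the form $A[x]/\fr i$, and \emph{finitely presented} if $\fr i$ can be taken principal. If $B=A[x]/\fr i$, then $B\amalg_AH=H[x]/\langle\fr i\rangle$. Therefore
\begin{equation}\label{eq:kernel}
w\in H[x]\text{ vanishes in }B\amalg_AH\iff |w|\le f\text{ for some }f\in\fr i^+ .
\end{equation}
For a tuple $y$ in any $\ell$-group we write $\|y\|=\sum_j|y_j|$. Distances in $\R^n$ refer to this norm.

The following consequences of amalgamation are standard (compare \cite{Mun88, PT}).

\begin{lemma}\label{lem:amalg}
Let $B$ and $H$ be $A$-algebras.
\begin{itemize}
\item[(a)] If $\fr Q\in\Spec B$ and $\fr r\in\Spec H$ have the same contraction $\fr q$ to $A$, then some prime of $B\amalg_AH$ contracts to both $\fr Q$ and $\fr r$.
\item[(b)] If $B'$ is a subalgebra of $B$, then $B'\amalg_AH\to B\amalg_AH$ is injective.
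\end{itemize}
\end{lemma}

\begin{proof}
(a) Amalgamate $B/\fr Q$ and $H/\fr r$ over $A/\fr q$ in a totally ordered group, and let $T$ be the convex subgroup generated by the unit. Take the kernel of $B\amalg_AH\to T$.

(b) Let $w\neq0$ in $E'=B'\amalg_AH$, and let $\fr R$ be a prime omitting $w$. By (S1), the contraction of $\fr R$ to $B'$ is also the contraction of a prime of $B$. By (a), some prime of $B\amalg_{B'}E'=B\amalg_AH$ contracts to $\fr R$. This prime omits the image of $w$.
\end{proof}

\section{Finitely presented unital $\ell$-groups and free products}

\begin{theorem}\label{thm:main}
Let $(G,u)$ be any nontrivial unital $\ell$-group, and let $K$ be any infinite compact Hausdorff space. The following are equivalent:
\begin{itemize}
\item[(i)] every finite subset of $G$ lies in a subgroup that has a basis;
\item[(ii)] $G$ is universally archimedean;
\item[(iii)] $G\amalg C(K)$ is archimedean;
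\item[(iv)] every finitely generated subgroup of $G$ is finitely presented.
\end{itemize}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(iii) is trivial, and (iv)$\Rightarrow$(i) follows from Theorem \ref{thm:CM}.

\smallskip
(i)$\Rightarrow$(ii). Let $H$ be archimedean. Each element of $G\amalg H$ involves only finitely many elements of $G$. By Theorem \ref{thm:CM} and Lemma \ref{lem:amalg}(b), we may therefore assume $G=\M_n/\langle f\rangle$.

Let $0\ne w\in G\amalg H$. There are $h_1,\dots,h_m\in[0,u]\subseteq H$ and $\hat w\in\M_{n+m}$ with $w=\hat w(x,h)$. The set
\[
P=\{y\in[0,1]^m\mid \hat w(z,y)=0\text{ for all }z\in\Zs f\}
\]
is closed. By quantifier elimination it is a Boolean combination of rational half-spaces. Hence it is a rational polyhedron, say $P=\Zs a$ with $a\in\M_m$. The function $\hat w$ vanishes on $\Zs f\times\Zs a$, so Lemma \ref{lem:zero}(b) gives $|\hat w|\le k(|f|+|a|)$ for some $k$. Since $w\ne0$, it follows that $a(h)\ne0$ in $H$.

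As $H$ is archimedean, it has a point $\varphi$ with $a(\varphi(h))\ne0$. Then $\varphi(h)\notin P$, so $\hat w(z,\varphi(h))\ne0$ for some $z\in\Zs f$. The pair $(z,\varphi)$ is a point of $G\amalg H$ that does not kill $w$. Thus $G\amalg H$ is archimedean.

\smallskip
(iii)$\Rightarrow$(iv). By Lemma \ref{lem:amalg}(b), condition (iii) passes to subgroups. So we may assume $G=\M_n/\fr i$, and we show that $\fr i$ is principal. Put $X=\Zs\fr i\neq\emptyset$. Since $\M_n$ is countable, $\fr i^+$ has a cofinal sequence $f_1\le f_2\le\cdots$.

Suppose $\fr i$ is not principal. By Lemma \ref{lem:zero}(b) there are points
\[
c_k\in\Zs f_k\setminus X\qquad(k=1,2,\dots).
\]
Passing to a subsequence, we may assume $c_k\to c_\infty$. The infinite Hausdorff space $K$ has a sequence of pairwise disjoint nonempty open sets. Choose continuous functions $\phi_k\colon K\to[0,1]$, each vanishing outside the $k$th set and taking the value $1$ at some $y_k$. The series
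\[
c=c_\infty+\sum_k\phi_k\,(c_k-c_\infty)
\]
converges uniformly. It defines a continuous map $c\colon K\to[0,1]^n$ with $c(y_k)=c_k$. Let $t\in C(K)$ be given by $t(y)=\dist(c(y),X)$, and put
\begin{equation}\label{eq:w}
w=(t-\|x-c\|)^+\in\M_n\amalg C(K).
\end{equation}

The points of $G\amalg C(K)$ are the pairs $(z,y)\in X\times K$. Each of them kills $w$, because $\|z-c(y)\|\ge t(y)$. By (iii), $w$ vanishes in $G\amalg C(K)$. By \eqref{eq:kernel}, $w\le f_k$ in $\M_n\amalg C(K)$ for some $k$. Evaluating at the point $(c_k,y_k)$ of the latter group gives
\[
0<\dist(c_k,X)\le f_k(c_k)=0,
\]
a contradiction.
\end{proof}

Taking for $K$ the one-point compactification of $\mathbb N$, we obtain:

\begin{corollary}\label{cor:main}
Let $\mathbf c$ be the unital $\ell$-group of convergent real sequences. A unital $\ell$-group $G$ is finitely presented iff it is finitely generated and universally archimedean, iff it is finitely generated and $G\amalg\mathbf c$ is archimedean.
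\end{corollary}

\section{Finite presentations over an arbitrary base}

Archimedean unital $\ell$-groups are the subgroups of powers of $\R$. In Theorem \ref{thm:relative} below, these powers are replaced by arbitrary products of $A$-algebras. We first record a form of Chevalley's theorem.

\begin{lemma}\label{lem:chev}
If $B$ is finitely presented over $A$ and $w\in B$, then the image of $D(w)$ in $\Spec A$ is constructible.
\end{lemma}

\begin{proof}
Let $B=A[x]/\langle f\rangle$. Write $f$ and $w$ as terms in $x$ and a tuple $a$ from $A$ that includes $u$. A prime $\fr p$ is in the image of $D(w)$ iff the system
\[
0\le x_j\le u,\qquad f(x,a)=0,\qquad w(x,a)\ne0
\]
is solvable in some totally ordered extension of $A/\fr p$. By quantifier elimination this is equivalent, uniformly in $\fr p$, to a Boolean combination of conditions $\ell(a)/\fr p\le0$, with $\ell$ an integer linear form. Each such condition says that $\ell(a)^+\in\fr p$.
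\end{proof}

\begin{theorem}\label{thm:relative}
Let $A$ be any unital $\ell$-group and $B$ any $A$-algebra. The following are equivalent:
\begin{itemize}
\item[(i)] for every family $(H_i)$ of $A$-algebras, the natural morphism
\[
B\amalg_A\prod_iH_i\longrightarrow\prod_i(B\amalg_AH_i)
\]
is injective;
\item[(ii)] every finite subset of $B$ lies in a subalgebra that is finitely presented over $A$, and $\Spec B\to\Spec A$ is open;
\item[(iii)] for every $A$-algebra $H$, the map $\Spec(B\amalg_AH)\to\Spec H$ is open.
\end{itemize}
When these hold, every finitely generated subalgebra of $B$ is finitely presented over $A$. In particular, a finitely generated $A$-algebra satisfies {\rm(i)} iff it is finitely presented and its map of spectra is open.
\end{theorem}

\begin{proof}
Assume (i). Claims 1 and 2 give (ii) and the additional statement.

\medskip\noindent\emph{Claim 1: Every finitely generated subalgebra of $B$ is finitely presented.}

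\smallskip
Condition (i) passes to subalgebras by Lemma \ref{lem:amalg}(b). So assume $B=A[x]/\fr i$. Let $\Lambda$ be the set of primes of $A[x]$ that do not contain $\fr i$. For $\lambda\in\Lambda$, let $T_\lambda$ be the divisible hull of $A[x]/\lambda$, and let $c_\lambda$ be the image of the tuple $x$ in $T_\lambda$. Choose $f_\lambda\in\fr i^+\setminus\lambda$. By induction on a term for $f_\lambda$, there is an integer $L_\lambda\ge1$ such that
\[
|f_\lambda(y)-f_\lambda(z)|\le L_\lambda\|y-z\|
\]
for all $y,z\in[0,u]^n$ in any $A$-algebra. Put $t_\lambda=u\wedge(f_\lambda(c_\lambda)/L_\lambda)$, a strictly positive element of $T_\lambda$. In $B\amalg_AT_\lambda$ we have $f_\lambda(x)=0$, and hence $t_\lambda\le\|x-c_\lambda\|$.

Let $H=\prod_\lambda T_\lambda$, $c=(c_\lambda)$ and $t=(t_\lambda)$. The element $w=(t-\|x-c\|)^+$ of $H[x]$ vanishes in every $B\amalg_AT_\lambda$. By (i) it vanishes in $B\amalg_AH$, so by \eqref{eq:kernel} we have $w\le f$ for some $f\in\fr i^+$. For $\lambda\in\Lambda$, apply the morphism $H[x]\to T_\lambda$ that is the projection on $H$ and sends $x$ to $c_\lambda$. This gives $0<t_\lambda\le f(c_\lambda)$, so $f\notin\lambda$. Thus every prime containing $f$ contains $\fr i$, and $\fr i=\langle f\rangle$ by (S1).

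\medskip\noindent\emph{Claim 2: For $g\in B^+$, the image $W$ of $D(g)$ in $\Spec A$ is open.}

\smallskip
By (S1), $W$ can be computed in the subalgebra generated by $g$. So $W$ is constructible, by Claim 1 and Lemma \ref{lem:chev}. If $W$ is not open, then by (S2) some prime $\fr q'\notin W$ is contained in a member of $W$. The members of $W$ containing $\fr q'$ form a chain. Their intersection $\fr q$ is a patch limit of this chain, so $\fr q\in W$.

Put $T=A/\fr q'$ and $N=\fr q/\fr q'$. Then $N$ is a nonzero proper convex subgroup of $T$. For each $h\in N^+$ we have
\begin{equation}\label{eq:disjoint}
g\wedge h=0\quad\text{in }B\amalg_AT.
\end{equation}
Indeed, a prime of $B\amalg_AT$ that omits $g$ contracts to a member of $W$ containing $\fr q'$. That member contains $\fr q$, so the prime contains $h$.

Let $H$ be the product of copies of $T$ indexed by $N^+$, and let $\varepsilon=(h)_{h\in N^+}\in H$. Fix an ultrafilter $\mathscr U$ on $N^+$ containing all final segments. Define
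\[
\fr r=\bigl\{y\in H\bigm| \{h\mid |y_h|\le h_0\}\in\mathscr U\text{ for some }h_0\in N^+\bigr\}.
\]
This is a proper ideal. It contains the prime of elements that vanish $\mathscr U$-almost everywhere, so it is prime. It contracts to $\fr q$, and it omits $\varepsilon$ because $N$ has no largest element. Since $\fr q\in W$, Lemma \ref{lem:amalg}(a) gives a prime of $B\amalg_AH$ that omits both $g$ and $\varepsilon$. Hence $g\wedge\varepsilon\ne0$. By \eqref{eq:disjoint} this contradicts (i), and Claim 2 is proved.

\medskip
(ii)$\Rightarrow$(iii). Put $E=B\amalg_AH$ and let $w\in E$. Then $w\in B'\amalg_AH$ for some finitely presented subalgebra $B'$. By Lemma \ref{lem:amalg}(b) and (S1), the image of $D(w)$ in $\Spec H$ can be computed in $B'\amalg_AH$, which is finitely presented over $H$. So this image is constructible. By (S2), it remains to prove the following.

\medskip\noindent\emph{Claim 3: If $\fr R\in\Spec E$ contracts to $\fr r\in\Spec H$, then every prime $\fr r'\subseteq\fr r$ is the contraction of a prime $\fr R'\subseteq\fr R$.}

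\smallskip
Let $\fr Q$ be the contraction of $\fr R$ to $B$. Let $\fr q'\subseteq\fr q$ be the contractions of $\fr r'\subseteq\fr r$ to $A$. For each $b\in B\setminus\fr Q$, the image of $D(b)$ is open and contains $\fr q$, so it contains $\fr q'$. The sets $D(b)$ with $b\notin\fr Q$ are closed under finite intersections. By patch compactness, some prime $\fr Q'$ over $\fr q'$ belongs to all of them, that is, $\fr Q'\subseteq\fr Q$.

Let $\bar A,\bar B,\bar H$ be the divisible hulls of $A/\fr q'$, $B/\fr Q'$, $H/\fr r'$. Let $A_1,B_1,H_1$ be their convex subspaces spanned by the images of $\fr q,\fr Q,\fr r$. Then $\bar A$ embeds in both $\bar B$ and $\bar H$, and $\bar A\cap B_1=A_1=\bar A\cap H_1$. Hence a $\Q$-linear projection of $\bar A$ onto $A_1$ extends to $\Q$-linear projections $\pi_B\colon\bar B\to B_1$ and $\pi_H\colon\bar H\to H_1$. Let $L$ be a totally ordered amalgam of $B_1$ and $H_1$ over $A_1$. Let $T=(E/\fr R)\times L$, ordered lexicographically with the first coordinate dominant. Define
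\[
\beta(b)=\bigl(b/\fr R,\ \pi_B(b/\fr Q')\bigr),\qquad
\eta(h)=\bigl(h/\fr R,\ \pi_H(h/\fr r')\bigr).
\]
Suppose $b/\fr Q'>0$. If $b\notin\fr Q$, the first coordinate of $\beta(b)$ is strictly positive. If $b\in\fr Q$, then $\beta(b)=(0,b/\fr Q')>0$. So $\beta$ induces an order embedding of $B/\fr Q'$ in $T$. Likewise $\eta$ induces an order embedding of $H/\fr r'$ in $T$.

The two maps agree on $A$, and they send $u$ to an order-unit of $T$. They therefore define a morphism $E\to T$, whose first coordinate is the quotient map onto $E/\fr R$. Its kernel $\fr R'$ is a prime contained in $\fr R$ that contracts to $\fr r'$. This proves Claim 3.

\medskip
(iii)$\Rightarrow$(i). Let $H=\prod H_i$ and $0\ne w\in B\amalg_AH$. The image of $D(w)$ in $\Spec H$ is open and nonempty, so it contains $D(a)$ for some $a\ne0$. Choose $i$ with $a_i\ne0$, and a prime of $H_i$ omitting $a_i$. The contraction of this prime to $H$ lies in $D(a)$, so it is also the contraction of a prime in $D(w)$. By Lemma \ref{lem:amalg}(a), $w$ is nonzero in $(B\amalg_AH)\amalg_HH_i=B\amalg_AH_i$.
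\end{proof}

If $A$ is a subgroup of $\R$, then $\Spec A$ is a singleton, and the openness in (ii) is automatic. For $A=\Z$ the three conditions may thus be added to those of Theorem \ref{thm:main}. In general openness cannot be omitted from (ii): the morphism $\M_1\to\M_1/\langle x_1\rangle$ is finitely presented, but its map of spectra is not open.

\section{Finitely presented unital $\ell$-groups and ranks}\label{sec:rank}

The \emph{rank} of a prime $\fr p$ of $G$ is $\rk\fr p=\dim_\Q\bigl((G/\fr p)\otimes\Q\bigr)$. For $Y\subseteq\Max G$ we denote by $\overline Y$ the closure of $Y$ in $\Spec G$. It consists of the primes containing $\bigcap Y$. By a \emph{$d$-manifold} we mean a possibly empty Hausdorff space in which each point has an open neighbourhood homeomorphic to $\R^d$.

Let $G$ be finitely generated, so that $X=\Max G$ embeds in some $\R^n$. We define closed sets $X_d$, the \emph{skeleta} of $X$. Put $X_d=X$ for $d\ge n$. Obtain $X_{d-1}$ from $X_d$ by deleting the points that have an open neighbourhood in $X_d$ homeomorphic to $\R^d$. By invariance of domain, the skeleta depend only on the topology of $X$.

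\begin{lemma}\label{lem:rank}
Let $Y\subseteq[0,1]^n$ be closed and $d\ge0$. Then $Y$ lies in a rational polyhedron of dimension at most $d$ iff every prime of $\M_n$ containing $\Id(Y)$ has rank at most $d+1$.
\end{lemma}

\begin{proof}
Being totally ordered, $\M_n/\fr p$ is generated as a group by the images of $1,x_1,\dots,x_n$. So we may assume $d<n$. Call $f\in\M_n$ \emph{special} if it is the sum of the absolute values of $n-d$ linearly independent affine forms with integer coefficients. Then $\rk\fr p\le d+1$ iff $\fr p$ contains a special element. Moreover, $Y$ lies in a rational polyhedron of dimension at most $d$ iff it is covered by the zerosets of finitely many special elements.

If $f_1,\dots,f_s$ are special and their zerosets cover $Y$, then $\bigwedge f_j\in\Id(Y)$. So each prime containing $\Id(Y)$ contains some $f_j$. Conversely, suppose that each such prime contains a special element. By patch compactness, finitely many special elements suffice. Their zerosets cover $Y$.
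\end{proof}

\begin{theorem}\label{thm:rank}
Let $(G,u)$ be finitely generated, and let $X=\Max G$. The following are equivalent:
\begin{itemize}
\item[(i)] $(G,u)$ is finitely presented;
\item[(ii)] $G$ is archimedean, and $\rk\fr p\le d+1$ whenever $d\ge0$ and $\fr p\in\overline{X_d}$;
\item[(iii)] $G$ is archimedean, and there are closed sets $\emptyset=Y_{-1}\subseteq Y_0\subseteq\dots\subseteq Y_N=X$ such that, for each $d\geq0$, the set $Y_d\setminus Y_{d-1}$ is a $d$-manifold and $\rk\fr p\le d+1$ for all $\fr p\in\overline{Y_d}$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $G=\M_n/\fr i$, with $\fr i$ principal if (i) holds, and identify $X$ with $\Zs\fr i$. For closed $Y\subseteq X$, the primes in $\overline Y$ correspond to the primes of $\M_n$ containing $\Id(Y)$, and the correspondence preserves rank.

(i)$\Rightarrow$(ii). By Lemma \ref{lem:zero}, $G$ is archimedean and $X$ has a rational triangulation. We show by downward induction that $X_d$ is a subcomplex of dimension at most $d$. This holds for $d\ge n$. Suppose it holds for $d$. Any two points of the same open simplex of $X_d$ are related by a self-homeomorphism of $X_d$. So the closed set $X_{d-1}$ is a union of open simplexes, and is therefore a subcomplex. It misses every open $d$-simplex, which completes the induction. Now apply Lemma \ref{lem:rank}.

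(ii)$\Rightarrow$(iii). Take $Y_d=X_d$. By Lemma \ref{lem:rank} the set $X_0$ is finite, so $X_{-1}=\emptyset$.

(iii)$\Rightarrow$(i). We show by induction that $Y_d$ is a rational polyhedron of dimension at most $d$. This is clear for $d=-1$. For $d\geq0$, Lemma \ref{lem:rank} gives a rational polyhedron $P\supseteq Y_d$ of dimension at most $d$. Take a rational triangulation of $P$ in which $Y_{d-1}$ is a subcomplex.

Let $\sigma$ be an open $d$-simplex of $P$. It is open in $P$ and misses $Y_{d-1}$, so $Y_d\cap\sigma$ is a $d$-manifold. By invariance of domain, $Y_d\cap\sigma$ is open in $\sigma$. It is also closed in $\sigma$, so it is empty or equal to $\sigma$.

No nonempty open subset of the $d$-manifold $Y_d\setminus Y_{d-1}$ lies in a complex of dimension less than $d$. Hence each point of $Y_d\setminus Y_{d-1}$ is in the closure of an open $d$-simplex contained in $Y_d$. Thus $Y_d$ is the union of $Y_{d-1}$ and some closed $d$-simplexes of $P$, and the induction is complete.

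In particular $X=\Zs f$ for some $f\in\M_n$. Since $G$ is archimedean, $f\in\fr i$. By Lemma \ref{lem:zero}(b), $\fr i=\langle f\rangle$.
\end{proof}

By (S3), condition (ii) refers only to the space $\Spec G$ and the rank function on it. Hence:

\begin{corollary}\label{cor:invariant}
Let $G$ and $G'$ be finitely generated unital $\ell$-groups, and suppose there is a rank-preserving homeomorphism $\Spec G\to\Spec G'$. If $G$ is finitely presented, so is $G'$. In particular, finite presentability does not depend on the choice of the order-unit.
\end{corollary}

For example, if $G$ is finitely generated and archimedean and $\Max G$ is a $d$-manifold, then $G$ is finitely presented iff all its primes have rank at most $d+1$. We can also weaken the hypotheses of Theorem \ref{thm:CM}.

\begin{corollary}\label{cor:weak}
Let $\B$ be a finite nonempty subset of $G^+\setminus\{0\}$. Each of the following conditions implies that $(G,u)$ is finitely presented.
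\begin{itemize}
\item[(a)] $\B$ generates $G$ as an $\ell$-group, and $O_C$ is a nonempty $(|C|-1)$-manifold for every maximal cluster $C$.
\item[(b)] $G$ is finitely generated and archimedean, $\sum\B$ is an order-unit, $O_C$ is a $(|C|-1)$-manifold for every cluster $C$, and $\rk\fr p\le|\B\setminus\fr p|$ for every prime $\fr p$.
\end{itemize}
Every basis satisfies both conditions.
\end{corollary}

\begin{proof}
(a) Let $\B=\{b_1,\dots,b_n\}$. Since $\B$ generates $G$, the element $\sum b_j$ is an order-unit. By Corollary \ref{cor:invariant} we may assume that it equals $u$. Write $G=\M_n/\fr i$ with $x_j\mapsto b_j$. Let $f\in\fr i$ be the supremum of $|1-\sum x_j|$ and of all the functions $\bigwedge_{j\in J}x_j$ for which $\bigwedge_{j\in J}b_j=0$. Then $\Zs f$ is the union of the simplexes $S_C=\conv\{e_j\mid b_j\in C\}$, where $C$ runs over the maximal clusters and the $e_j$ are the standard basis vectors.

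The set $O_C$ is the intersection of $\Zs\fr i$ with the relative interior of $S_C$. It is nonempty and closed in that interior, and it is open there by invariance of domain. Hence $\Zs\fr i\supseteq S_C$. So $\Zs\fr i=\Zs f$, and $\fr i=\langle f\rangle$.

(b) The primes $\fr p$ with $|\B\setminus\fr p|\le d+1$ form a closed subset of $\Spec G$. Let $Y_d$ be its intersection with $\Max G$. Then $Y_{-1}=\emptyset$, and $Y_d\setminus Y_{d-1}$ is the disjoint union of the relatively open sets $O_C$ with $|C|=d+1$. Theorem \ref{thm:rank}(iii) applies.

The last assertion follows from Theorem \ref{thm:CM}, the remark after it, and the fact that a basis generates each $G/\fr p$ as a group.
\end{proof}

\section{Sharpness of the criteria}\label{sec:sharp}

The group $\mathbf c$ of Corollary \ref{cor:main} has cardinality $2^{\aleph_0}$. The next result shows that this is the least possible, and that $K$ must be infinite in Theorem \ref{thm:main}.

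\begin{theorem}\label{thm:sharp}
Let $(H_j)$ be a family of archimedean unital $\ell$-groups with $\sum_j|H_j|<2^{\aleph_0}$. There is a quotient $G$ of $\M_1$ that is not finitely presented, although every $G\amalg H_j$ and every $G\amalg\R^m$ $(m=1,2,\dots)$ is archimedean.
\end{theorem}

\begin{proof}
For $k\ge1$ let $J_k$ be the open interval $(1/(2k+1),1/(2k))$. For a set $S$ of positive integers put
\[
P_S=[0,1]\setminus\bigcup_{k\in S}J_k,\qquad G_S=\M_1/\Id(P_S).
\]
If $S$ is finite, then $G_S$ is finitely presented. If $S$ is infinite, it is not, since $P_S$ has infinitely many components.

Let $H$ be archimedean. For $w\in\M_1\amalg H$, let $U_w$ be the set of $z\in[0,1]$ such that $w(z,\varphi)\ne0$ for some point $\varphi$ of $H$. Put $F_w=\{k\mid U_w\cap J_k\ne\emptyset\}$.

\medskip\noindent\emph{Claim: If the image of $w$ in $G_S\amalg H$ is a nonzero infinitesimal, then $U_w\cap P_S=\emptyset$ and $F_w$ is an infinite subset of $S$.}

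\smallskip
Points kill infinitesimals, so $U_w\cap P_S=\emptyset$ and $F_w\subseteq S$. Suppose that $F=F_w$ is finite. Since $U_w\cap P_F=\emptyset$, every point of $G_F\amalg H$ kills $w$. This group is archimedean by Corollary \ref{cor:main}. So $w$ vanishes in it, and hence in its quotient $G_S\amalg H$. This contradiction proves the Claim.

\medskip
If $H=\R^m$, then $w$ is given by $m$ piecewise linear functions on $[0,1]$, so $U_w$ is a finite union of intervals. If $U_w$ misses $P_S$, each of these intervals lies in a single $J_k$, and $F_w$ is finite. Thus $G_S\amalg\R^m$ is archimedean for every $S$.

Now take a family of $2^{\aleph_0}$ infinite sets $S$ with pairwise finite intersections. By the Claim, a pair $(j,w)$ with $w\in\M_1\amalg H_j$ yields a nonzero infinitesimal of $G_S\amalg H_j$ for at most one $S$ in the family. There are fewer than $2^{\aleph_0}$ such pairs. So for some $S$ all the groups $G_S\amalg H_j$ are archimedean.
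\end{proof}

\begin{example}
Finite generation cannot be dropped from Corollary \ref{cor:main} or Theorem \ref{thm:rank}. The group $(\Q,1)$ is universally archimedean, and its only prime has rank $1$.

The archimedean condition cannot be dropped from Theorem \ref{thm:rank}(ii). The lexicographic product $\Z\times\Z$ with unit $(1,0)$ has a single maximal ideal, of rank $1$, and is not finitely presented.

Ranks cannot be ignored in Corollary \ref{cor:invariant}. The groups $\Z$ and $\Z+\Z\sqrt2$ have homeomorphic spectra, and only the first is finitely presented.
\end{example}

\begin{example}
The maximal spectrum does not suffice in Corollary \ref{cor:invariant}, even when all the quotients by maximal ideals are known. Define $\psi\in C[0,1]$ by $\psi(0)=0$ and $\psi(1/k)=\lfloor\sqrt k\rfloor/k$, with $\psi$ linear on each interval $[1/(k+1),1/k]$. Every linear piece has integer coefficients. Let $X$ be the graph of $\psi$, and let $G=\M_2/\Id(X)$. Then $G$ is archimedean and $\Max G\cong[0,1]$. The quotient at $z\in[0,1]$ is $\Z+\Z z$, exactly as for $\M_1$.

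However, the arc $X=X_1$ contains all the points $(1/j^2,1/j)$ of a parabola, so it is not covered by finitely many lines. By Lemma \ref{lem:rank} and Theorem \ref{thm:rank}, $G$ is not finitely presented.
\end{example}

\section{$\ell$-groups without order-unit}

In this section homomorphisms need not preserve a unit, and $\sqcup$ is the free product in the variety of $\ell$-groups. The free $\ell$-group $F_n$ consists of homogeneous piecewise linear functions on $\R^n$. Lemma \ref{lem:zero}(a),(b) hold for $F_n$, with finite unions of rational polyhedral cones in place of rational polyhedra \cite{Bak, Bey}. The homomorphisms $F_n/\fr i\to\R$ are the evaluations on the closed cone $\Zs\fr i$, and every nonempty closed cone $Y$ equals $\Zs\Id(Y)$. A finitely generated $\ell$-group has an order-unit, so it is archimedean iff its homomorphisms to $\R$ separate its elements. Finally, $\sqcup$ preserves embeddings \cite{PT}.

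\begin{proposition}
A finitely generated $\ell$-group $G$ is projective iff $G\sqcup H$ is archimedean for every archimedean $\ell$-group $H$.
\end{proposition}

\begin{proof}
By the Baker--Beynon theorem we may read ``finitely presented'' for ``projective''.

Let $G=F_n/\langle f\rangle$, and let $H$ be archimedean. The archimedean property concerns two elements at a time, so we may assume that $H$ is generated by a tuple $h=(h_1,\dots,h_m)$. Let $0\neq w=\hat w(x,h)\in G\sqcup H$. As in the proof of Theorem \ref{thm:main}, the closed cone $\{y\mid\hat w(z,y)=0\text{ for all }z\in\Zs f\}$ equals $\Zs a$ for some $a\in F_m$, and $\hat w\in\langle|f|+|a|\rangle$. Hence $a(h)\ne0$. Choose $\varphi\colon H\to\R$ with $a(\varphi(h))\ne0$, and then $z\in\Zs f$ with $\hat w(z,\varphi(h))\ne0$. This gives a homomorphism $G\sqcup H\to\R$ that does not kill $w$.

Conversely, let $G=F_n/\fr i$ and $X=\Zs\fr i$. Let $Y\subseteq\R^{n+1}$ be the graph of $\dist(\cdot,X)$, which is a closed cone. Put $H=F_{n+1}/\Id(Y)$, with generators $c_1,\dots,c_n,t$. Every homomorphism $G\sqcup H\to\R$ kills $w=(t-\|x-c\|)^+$. As $G\sqcup H$ is finitely generated and archimedean, $w$ vanishes in it. So $w\le f$ in $F_n\sqcup H$ for some $f\in\fr i^+$. Evaluating with $x=c$ gives $\dist(z,X)\le f(z)$ for all $z\in\R^n$. Hence $\Zs f=X$, and $\fr i=\langle f\rangle$.
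\end{proof}

\begin{thebibliography}{99}

\bibitem{Bak} K.~A. Baker, Free vector lattices, \emph{Canad. J. Math.} 20 (1968), 58--66.

\bibitem{Bey} W.~M. Beynon, Applications of duality in the theory of finitely generated lattice-ordered abelian groups, \emph{Canad. J. Math.} 29 (1977), 243--254.

\bibitem{BKW} A. Bigard, K. Keimel, S. Wolfenstein, \emph{Groupes et anneaux r\'eticul\'es}, Lecture Notes in Math. 608, Springer, 1977.

\bibitem{Cab} L.~M. Cabrer, Rational simplicial geometry and projective unital lattice-ordered abelian groups, arXiv:1405.7118.

\bibitem{CM} L. Cabrer, D. Mundici, Finitely presented lattice-ordered abelian groups with order-unit, arXiv:1006.4188 (2010).

\bibitem{CS} L.~M. Cabrer, L. Spada, MV-algebras, infinite dimensional polyhedra, and natural dualities, arXiv:1603.01005.

\bibitem{CDM} R. Cignoli, I.~M.~L. D'Ottaviano, D. Mundici, \emph{Algebraic Foundations of Many-valued Reasoning}, Kluwer, 2000.

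\bibitem{Hoc} M. Hochster, Prime ideal structure in commutative rings, \emph{Trans. Amer. Math. Soc.} 142 (1969), 43--60.

\bibitem{Len} H. Lenzing, Endlich pr\"asentierbare Moduln, \emph{Arch. Math.} 20 (1969), 262--266.

\bibitem{Mar} V. Marra, Lattice-ordered Abelian groups and Schauder bases of unimodular fans, II, \emph{Trans. Amer. Math. Soc.} 365 (2013), 2545--2568.

\bibitem{MM} V. Marra, D. Mundici, The Lebesgue state of a unital abelian lattice-ordered group, \emph{J. Group Theory} 10 (2007), 655--684.

\bibitem{Mun86} D. Mundici, Interpretation of AF C$^*$-algebras in {\L}ukasiewicz sentential calculus, \emph{J. Funct. Anal.} 65 (1986), 15--63.

\bibitem{Mun88} D. Mundici, Free products in the category of abelian $\ell$-groups with strong unit, \emph{J. Algebra} 113 (1988), 89--109.

\bibitem{Mun11} D. Mundici, \emph{Advanced {\L}ukasiewicz Calculus and MV-algebras}, Springer, 2011.

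\bibitem{PT} W.~B. Powell, C. Tsinakis, Free products in the class of abelian $\ell$-groups, \emph{Pacific J. Math.} 104 (1983), 429--442.

\bibitem{RG} M. Raynaud, L. Gruson, Crit\`eres de platitude et de projectivit\'e, \emph{Invent. Math.} 13 (1971), 1--89.

\end{thebibliography}

\end{document}
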